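\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
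\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Brauer pairs for Rickard complexes with arbitrary sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breland and Miller showed that a splendid Rickard equivalence between blocks has the same Brauer pairs as its Lefschetz invariant. We prove this with no hypothesis on sources: it holds for every Rickard complex, and every stable Rickard complex, whose terms have twisted diagonal vertices. Such a complex has conjugate maximal Brauer pairs, induces Rickard equivalences between blocks of centralizers, and identifies the fusion systems of the two blocks. For every prime, the hypothesis on vertices cannot be dropped. If the complex only induces a derived equivalence, we show that the defect groups are still isomorphic, and that so are the fusion systems when the defect groups are abelian.
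\end{abstract}

\maketitle

\section{Introduction}

Brou\'e's abelian defect group conjecture asks for a derived equivalence between a block with abelian defect group and its Brauer correspondent, and its refinements ask that the equivalence respect the $p$-local structure of the two blocks. An abstract equivalence need not do so. Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR22} found nonisomorphic $2$-groups whose group algebras in characteristic $2$ are isomorphic. One therefore looks for conditions on a complex of bimodules which force it to be compatible with local structure.

Rickard's answer in \cite{Ri96} was the notion of a splendid complex, later adapted to arbitrary blocks by Harris \cite{Ha99} and Linckelmann \cite{Li98}. It places two conditions on the indecomposable summands of the terms: the vertices are diagonal, and the sources are trivial. The second condition makes the Brauer construction compatible with tensor products. Boltje and Xu \cite{BX08} studied the resulting elements of the trivial source group, called $p$-permutation equivalences, and Boltje and Perepelitsky \cite{BP25} attached to each of them a set of Brauer pairs which determines an isomorphism of fusion systems. Breland and Miller \cite{BM} then defined Brauer pairs for a splendid Rickard equivalence $C$. Their main theorem says that these are exactly the Brauer pairs of the Lefschetz invariant $\Lambda(C)$, so that the results of \cite{BP25} apply to $C$.

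For a single bimodule no condition on sources is needed. Puig \cite[\S 7]{Pu99} proved that if a bimodule with twisted diagonal vertex induces a Morita equivalence, or a stable equivalence of Morita type, then its source is an endopermutation module and the fusion systems are isomorphic. For complexes he introduced basic Rickard equivalences \cite[\S 19]{Pu99}, which also preserve fusion, but there a permutation condition on the endomorphism algebra of a source is part of the definition. The later work of Biland \cite{Bi14} and Huang \cite{Hu24, Hu26} likewise concerns endopermutation sources. For complexes this condition is not automatic: Example \ref{ex:wild} gives a Rickard complex whose terms have diagonal vertices, one of them with a source that is not an endopermutation module.

Our aim is to remove the condition on sources from the theorem of Breland and Miller. Call a Brauer pair $(X,d)$ a \emph{Brauer pair of a module} $M$ if the $kX$-module $dM$ has an indecomposable summand with vertex $X$. For a virtual module $\gamma$, let $\BP(\gamma)$ consist of the Brauer pairs of the indecomposable modules occurring in $\gamma$. For a complex $C$, delete all contractible summands and let $\BP(C)$ consist of the Brauer pairs of the remaining terms. Let $A$ and $B$ be blocks of $kG$ and $kH$. The main result, proved as Theorem \ref{thm:equality} and Corollary \ref{cor:structure}, is as follows.

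\begin{theorem}\label{thm:A}
Let $C$ be a Rickard complex, or more generally a stable Rickard complex, for $A$ and $B$. Suppose that the vertices of all indecomposable summands of the terms of $C$ meet $G\times 1$ trivially; for instance, they may be twisted diagonal. Then
\[
\BP(C)=\BP(\Lambda(C)),
\]
and the subgroups occurring in this set are twisted diagonal. Moreover:
\begin{enumerate}
\item $\BP(C)$ is closed under $G\times H$-conjugation and under taking subpairs.
\item The maximal elements of $\BP(C)$ form one $G\times H$-conjugacy class.
\item A pair $(\Delta(P,\phi,Q),e\otimes f^*)\in\BP(C)$ is maximal if and only if $(P,e)$ is a maximal $A$-Brauer pair, if and only if $(Q,f)$ is a maximal $B$-Brauer pair.
\item If $(\Delta(D,\phi,E),e_D\otimes f_E^*)$ is maximal in $\BP(C)$, then $\phi$ is an isomorphism from the fusion system of $B$ on $(E,f_E)$ to the fusion system of $A$ on $(D,e_D)$.
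\end{enumerate}
\end{theorem}

For splendid complexes our sets agree with those of \cite{BM} and \cite{BP25}, and Theorem \ref{thm:A} specializes to \cite[Theorems 1.1 and 1.3]{BM}; see Remark \ref{rem:compare}. The hypothesis concerns the vertices of the terms. A diagonal vertex for the complex as a whole is far more restrictive, as Zhou \cite{Zh13} showed.

Local equivalences also exist, once the Brauer construction is replaced by the multiplicity space $C(\omega,V)$ of a suitable module $V$ (Definition \ref{def:mult}). The next statement is Corollary \ref{cor:local}.

\begin{theorem}\label{thm:B}
Let $C$ be as in Theorem \ref{thm:A}, without contractible summands, and let $\omega=(\Delta(P,\phi,Q),e\otimes f^*)\in\BP(C)$ with $Q\neq1$. Up to isomorphism there is a unique indecomposable $kQ$-module $V$ of dimension prime to $p$ such that $C(\omega,V)$ is not contractible. This complex is a Rickard complex for $kC_G(P)e$ and $kC_H(Q)f$, and its terms have twisted diagonal vertices.
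\end{theorem}

One would like to weaken the two remaining hypotheses as well. The equality in Theorem \ref{thm:A} fails, for every $p$, without the hypothesis on vertices (Example \ref{ex:vertices}). It also fails if $C$ only induces a derived equivalence (Example \ref{ex:derived}). In the latter situation we can still recover the fusion system in two cases, the first of which is the setting of Brou\'e's conjecture. This is Theorem \ref{thm:derived}.

\begin{theorem}\label{thm:C}
Suppose that a derived equivalence between $A$ and $B$ is induced by a bounded complex of bimodules with twisted diagonal vertices. Then $A$ and $B$ have isomorphic defect groups. Their fusion systems are isomorphic if
\begin{enumerate}
\item the defect groups are abelian, or
\item $p$ is odd and the fusion system of $B$ is isomorphic to a subsystem of that of $A$, as happens when $B$ is the Brauer correspondent of $A$.
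\end{enumerate}
\end{theorem}

We do not know whether the fusion systems in Theorem \ref{thm:C} are always isomorphic. Nor do we extend Theorem \ref{thm:B} to normalizers, as is done in \cite{BM} for splendid complexes; a cocycle attached to $V$ intervenes, and we have not shown that it vanishes.

The proofs do not use the theory of $p$-permutation equivalences, which relies on lifting to characteristic zero. Following Puig \cite{Pu99}, we work with the differential graded $H$-algebra $\End_{kG}(C)$. The point is that its Brauer quotient at $Q$ carries central idempotents indexed by homomorphisms $Q\to G$, whatever the sources may be. A central idempotent is killed by every derivation. Hence these idempotents survive to homology, and even to the last page of a multiplicative spectral sequence.

Section 2 sets up multiplicity spaces and Brauer pairs for arbitrary modules. Section 3 constructs the central idempotents. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section 4, and Theorem \ref{thm:C} in Section 5. Section 6 contains the examples.

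\medskip
\textbf{Notation and conventions:} The field $k$ is algebraically closed of characteristic $p>0$, groups are finite, modules are finite-dimensional, and complexes are bounded, with differential $\partial$ of degree $-1$. We write $\simeq$ for homotopy equivalence and $c_g$ for $x\mapsto gxg\inv$. A $(kG,kH)$-bimodule is a $k[G\times H]$-module via $(g,h)m=gmh\inv$. The antipode of $kH$ is $x\mapsto x^*$, so that $f^*\in kH$ acts as right multiplication by $f$. For an isomorphism $\phi\colon Q\to P$ we put $\Delta(P,\phi,Q)=\{(\phi(q),q)\mid q\in Q\}$, a \emph{twisted diagonal} subgroup. We fix blocks $A=kGa$ and $B=kHb$ and put $B^*=kHb^*$. Both are assumed to have nontrivial defect groups, since an equivalence between blocks of defect zero leaves nothing to prove. For Brauer pairs and fusion systems of blocks we refer to \cite[Part IV]{AKO11}.

\section{Multiplicity spaces and Brauer pairs for arbitrary modules}

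Let $\Gamma$ be a finite group and $X$ a $p$-subgroup. We write $\br_X\colon M^X\to M(X)$ for the map onto the Brauer quotient of a $k\Gamma$-module $M$, and apply this construction termwise to complexes. The following facts are standard; see \cite{Th95}, and \cite{BrP80} for (d).

\begin{prop}\label{prop:standard}
Let $\calE$ be a $\Gamma$-algebra, possibly differential graded.
\begin{enumerate}
\item $\br_X(\tr_X^\Gamma(x))=\tr_1^{N_\Gamma(X)/X}(\br_X(x))$ for $x\in\calE^X$.
\item For $Y\trianglelefteq X$, the composite $\calE^X\to\calE(Y)^X\to\calE(Y)(X/Y)$ induces a natural unital homomorphism $\beta\colon\calE(X)\to\calE(Y)(X/Y)$. It is bijective if $\calE$ is a $p$-permutation module.
\item An idempotent $u\in\calE^\Gamma$ with $\br_Y(u)=0$ for all $p$-subgroups $Y\neq 1$ lies in $\tr_1^\Gamma(\calE)$.
\item Let $(Y,d')\leq(X,d)$ be Brauer pairs of $k\Gamma$, and let $i$ be a primitive idempotent of $(k\Gamma)^X$ with $\br_X(i)d\neq0$. Then $\br_Y(i)d'=\br_Y(i)$.
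\end{enumerate}
\end{prop}

Call a $kX$-module \emph{small} if none of its indecomposable summands has vertex $X$. If $U$ is small, then so is $U\otimes W$ for every $W$, we have $U(X)=0$, and every summand of $U$ has dimension divisible by $p$. A permutation $kX$-module $U$ is small if and only if $U(X)=0$.

\begin{definition}\label{def:mult}
Let $\calI(X)$ be a set of representatives of the indecomposable $kX$-modules of dimension prime to $p$. For $V\in\calI(X)$ and a $k\Gamma$-module $M$, the \emph{multiplicity space} $M[X,V]$ is the quotient of $\Hom_{kX}(V,M)$ by the subspace of maps which are not split injective. For a Brauer pair $\omega=(X,d)$ we set $M(\omega,V)=d\,M[X,V]$.
\end{definition}

This defines an additive functor to $kC_\Gamma(X)$-modules, and $\dim M[X,V]$ is the multiplicity of $V$ as a summand of the restriction of $M$ to $X$. The space $M[X]:=M[X,k]$ is a $kN_\Gamma(X)$-module and a quotient of $M(X)$. If $M$ is a $p$-permutation module, then $M[X]=M(X)$ and $M[X,V]=0$ for $V\neq k$. The next lemma is due to Benson and Carlson \cite{BC86}.

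\begin{lemma}\label{lem:BC}
Let $W$ and $W'$ be indecomposable $kX$-modules. Then $\Hom_k(W,W')[X]=0$ unless $W\cong W'$ and $p\nmid\dim W$. If $p\nmid\dim W$, then $\End_k(W)[X]$ is the quotient of $\End_{kX}(W)$ by its radical.
\end{lemma}

\begin{proof}
The invariant linear forms on $\Hom_k(W,W')$ are $u\mapsto\operatorname{trace}(vu)$ with $v\in\Hom_{kX}(W',W)$. If $u$ is a $kX$-homomorphism, then $vu$ is a scalar $\lambda$ plus a nilpotent map, so its trace is $\lambda\dim W$. Finally, $\lambda\neq0$ for some $v$ exactly when $u$ is an isomorphism.
\end{proof}

\begin{definition}
For a $k\Gamma$-module $M$, let $\BP(M)$ be the set of Brauer pairs $(X,d)$ such that the $kX$-module $dM$ is not small. For an element $\gamma$ of the Green ring, $\BP(\gamma)$ is the union of the sets $\BP(M)$ over the indecomposable $M$ with nonzero coefficient in $\gamma$. A complex $C$ is the direct sum of a contractible complex and a complex $C'$ without nonzero contractible summands, and $C'$ is unique up to isomorphism. We set $\BP(C)=\bigcup_n\BP(C'_n)$ and $\Lambda(C)=\sum_n(-1)^n[C_n]$.
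\end{definition}

For $p$-permutation modules this is the definition in \cite{BP25}. For general modules it is modelled on the vertex subpairs of Sibley \cite{Si90} and Biland \cite{Bi14}. Since $\Lambda(C)=\Lambda(C')$, we always have $\BP(\Lambda(C))\subseteq\BP(C)$.

\begin{definition}[cf.\ \cite{Ro01}]
Let $C$ be a complex of $(A,B)$-bimodules whose terms are projective on each side. It is a \emph{stable Rickard complex} if
\[
C\otimes_BC^*\simeq A\oplus Z\qquad\text{and}\qquad C^*\otimes_AC\simeq B\oplus Z'
\]
for some complexes $Z,Z'$ of projective bimodules. It is a \emph{Rickard complex} if we may take $Z=Z'=0$.
\end{definition}

\section{Bimodules with graph vertices}

The subgroups of $G\times H$ meeting $G\times1$ trivially are the graphs $\Delta_\phi=\{(\phi(q),q)\mid q\in Q\}$ of homomorphisms $\phi\colon Q\to G$ with $Q\leq H$. We identify $\Delta_\phi$ with $Q$. A module \emph{has graph vertices} if the vertices of all its indecomposable summands have this form. By the Mackey formula, this property passes to restrictions to subgroups $G\times Q$.

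Fix a $p$-subgroup $Q\leq H$. Call a $k[G\times Q]$-module \emph{small} if each of its indecomposable summands is projective relative to $G\times R$ for some $R<Q$. If $M$ is small, then the $kQ$-modules $\Hom_{kG}(M,N)$ and $\Hom_{kG}(N,M)$ are small for every $N$, and so is the restriction of $M$ to any $\Delta_\phi$. Conversely, if $\End_{kG}(M)(Q)=0$, then $M$ is small by Higman's criterion and Rosenberg's lemma.

For $\phi,\psi\colon Q\to G$, put $G_{\phi,\psi}=\{g\in G\mid\phi=c_g\psi\}$ and $G_\phi=G_{\phi,\phi}=C_G(\phi(Q))$. For an idempotent $i\in(kG)^{\phi(Q)}$ and a $kQ$-module $W$, define a $k[G\times Q]$-module by
\[
T(\phi,i,W)=kGi\otimes W,\qquad (g,q)(x\otimes w)=gx\phi(q)\inv\otimes qw.
\]
Then $T(\phi,1,W)\cong\Ind_{\Delta_\phi}^{G\times Q}W$, and as $kQ$-modules
\begin{equation}\label{eq:hom}
\Hom_{kG}\big(T(\phi,i,W),T(\psi,j,W')\big)\cong ikGj\otimes\Hom_k(W,W'),
\end{equation}
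where $q$ acts on $ikGj$ by $y\mapsto\phi(q)y\psi(q)\inv$. The first factor is a permutation $kQ$-module, with Brauer quotient
\begin{equation}\label{eq:quot}
(ikGj)(Q)=\br_{\phi(Q)}(i)\,k[G_{\phi,\psi}]\,\br_{\psi(Q)}(j).
\end{equation}

\begin{definition}
A \emph{type} for $Q$ is a $G$-conjugacy class $t=[\phi,e]$ of pairs consisting of a homomorphism $\phi\colon Q\to G$ and a block idempotent $e$ of $kG_\phi$. For $R\leq Q$ we put $t|_R=[\phi|_R,e_R]$, where $(\phi(R),e_R)\leq(\phi(Q),e)$. For $h\in H$ we put ${}^ht=[\phi c_h\inv,e]$, a type for ${}^hQ$. An indecomposable $k[G\times Q]$-module \emph{has type} $t$ if it is not small and is a summand of some $T(\phi,i,W)$ with $\br_{\phi(Q)}(i)e=\br_{\phi(Q)}(i)$.
\end{definition}

The following lemma is close to the results on source triples in \cite[\S 2]{Bi14}.

\begin{lemma}\label{lem:types}
Let $M$ and $N$ be indecomposable $k[G\times Q]$-modules with graph vertices.
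\begin{enumerate}
\item If $M$ and $N$ have distinct types, then $\Hom_{kG}(M,N)$ is small.
\item If $M$ is not small, it has a unique type $[\phi,e]$, and $\Delta_\phi$ is a vertex of $M$.
\item If $M$ has type $t$ and $R\leq Q$, then each indecomposable summand of the restriction of $M$ to $G\times R$ is small or has type $t|_R$.
\item If the $k\Delta_\phi$-module $eM$ is not small, then $M$ has type $[\phi,e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the types be $[\phi,e]$ and $[\psi,e']$. If $g\in G_{\phi,\psi}$, then $e\,k[G_{\phi,\psi}]\,e'=kG_\phi\,e\,({}^ge')\,g=0$. So \eqref{eq:quot} vanishes, and \eqref{eq:hom} is small.

(b) A vertex of $M$ projects onto $Q$, so it is some $\Delta_\phi$. Hence $M$ is a summand of $T(\phi,i,W)$ for some $W$ and some primitive idempotent $i$ of $(kG)^{\phi(Q)}$. By \eqref{eq:hom} and \eqref{eq:quot} we have $\br_{\phi(Q)}(i)\neq0$. This idempotent is primitive, so it lies in a single block of $kG_\phi$. Uniqueness is (a) with $N=M$.

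(c) As in (b), we may take $i$ primitive. The restriction of $T(\phi,i,W)$ is $T(\phi|_R,i,W)$, and Proposition \ref{prop:standard}(d) applies.

(d) We have $eM\cong\Hom_{kG}(T(\phi,e,k),M)$, and each indecomposable summand of $T(\phi,e,k)$ is small or has type $[\phi,e]$. Now use (a) and (b).
\end{proof}

Now let $C$ be any complex of $(A,B)$-bimodules with graph vertices, and let
\[
\calE=\End_{kG}(C)
\]
be the total endomorphism complex. It is a differential graded algebra, with a unital homomorphism $\sigma\colon B^*\to\calE$ given by the action of $1\times H$. The group $H$ acts on $\calE$ by conjugation. Decompose each term of $C$ into indecomposable $k[G\times Q]$-modules, and let $\pi_t\in\calE_0^Q$ be the projection onto the sum of all summands of type $t$. Put
\[
\eps_t=\br_Q(\pi_t)\in\calE(Q).
\]
If $\eps_t\neq0$, then $t|_1=[1,a]$ by Lemma \ref{lem:types}(c). In other words, $t=[\phi,e]$ with $(\phi(Q),e)$ an $A$-Brauer pair.

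\begin{prop}\label{prop:idempotents}
\begin{enumerate}
\item The $\eps_t$ are orthogonal central idempotents of $\calE(Q)$ with sum $1$, and $\partial\eps_t=0$. They do not depend on the chosen decomposition, and ${}^h\eps_t=\eps_{{}^ht}$ for $h\in H$.
\item Let $R\trianglelefteq Q$ and $s=t|_R$. Then $\eps_s\in\calE(R)$ is fixed by $Q$, and
\[
\beta(\eps_t)\br_{Q/R}(\eps_s)=\beta(\eps_t)\quad\text{in }\calE(R)(Q/R).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) The projection onto the small summands has image $0$ in $\calE(Q)$, so the sum is $1$. For $t\neq t'$ the module $\pi_t\calE\pi_{t'}$ is small by Lemma \ref{lem:types}(a). Thus $\eps_t\calE(Q)\eps_{t'}=0$, which gives centrality. For a second decomposition the same lemma gives $\eps_t\eps'_{t'}=0$ when $t\neq t'$, so $\eps_t=\eps_t\eps'_t=\eps'_t$. Equivariance follows by transport of structure. Any central idempotent $\eps$ of degree $0$ satisfies $\partial\eps=2\eps\,\partial\eps$. Multiplying by $\eps$ gives $\eps\,\partial\eps=0$, and so $\partial\eps=0$.

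(b) Write $t=[\phi,e]$. For $q\in Q$ we have $\phi c_q\inv=c_{\phi(q)}\inv\phi$, and $\phi(q)$ fixes $e_R$. Hence ${}^qs=s$. Computing $\eps_s$ from a decomposition which refines the one for $Q$, we get $\br_R(\pi_t)\eps_s=\br_R(\pi_t)$ from Lemma \ref{lem:types}(c). Now apply $\br_{Q/R}$.
\end{proof}

The quotient $\calE[Q]$ of $\calE(Q)$ can be computed exactly. For $p$-permutation bimodules, the next formula is a form of \cite[Theorem 3.3]{BD12}.

\begin{prop}\label{prop:formula}
Let $M$ and $N$ be $k[G\times Q]$-modules with graph vertices. Each $M[\Delta_\phi,V]$ is a projective $kG_\phi$-module, and the multiplicity functors induce an isomorphism
\[
\Hom_{kG}(M,N)[Q]\ \xrightarrow{\ \sim\ }\ \bigoplus_{[\phi,e]}\ \bigoplus_{V\in\calI(Q)}\Hom_{kG_\phi}\big(eM[\Delta_\phi,V],\,eN[\Delta_\phi,V]\big),
\]
where one representative is taken from each type.
\end{prop}

\begin{proof}
Both sides receive a natural map from $\Hom_{k[G\times Q]}(M,N)$, and we must show that these maps are surjective with the same kernel. This claim passes to direct sums and summands, and both sides vanish if $M$ or $N$ is small. So we may assume that $M=T(\phi,1,W)$ and $N=T(\psi,1,W')$, with $W$ and $W'$ indecomposable.

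For $\chi\colon Q\to G$, the $k[G_\chi\times\Delta_\chi]$-module $M$ is the sum of $k[G_{\chi,\phi}]\otimes W$ and a module which is small over $\Delta_\chi$. Therefore
\[
M[\Delta_\chi,V]=k[G_{\chi,\phi}]\otimes W[Q,V].
\]
This is free of rank one over $kG_\chi$ if $\chi$ is conjugate to $\phi$ and $V\cong W$, and is zero otherwise. Similarly, by \eqref{eq:hom},
\[
\Hom_{kG}(M,N)=\big(k[G_{\phi,\psi}]\otimes\Hom_k(W,W')\big)\oplus U
\]
with $U$ small. The elements of $U^Q$ are sums of traces from proper subgroups. They factor through small modules, so both maps kill them. By Lemma \ref{lem:BC}, both sides vanish unless $\phi$ and $\psi$ are conjugate, $W\cong W'$ and $p\nmid\dim W$. In that case we may take $\phi=\psi$ and $W=W'$. Then both maps are the projection of $kG_\phi\otimes\End_{kQ}(W)$ onto $kG_\phi\otimes\big(\End_{kQ}(W)/\rad\End_{kQ}(W)\big)$.
\end{proof}

Applying this to the terms of $C$ gives an isomorphism of differential graded algebras
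\begin{equation}\label{eq:product}
\calE[Q]\cong\prod_{[\phi,e]}\ \prod_{V\in\calI(Q)}\End_{kG_\phi}\big(eC[\Delta_\phi,V]\big),
\end{equation}
compatible with the maps from $kC_H(Q)$. By Lemma \ref{lem:types}(d), the image of $\eps_t$ is the identity of the product of the factors indexed by $t$.

\section{Brauer pairs for Rickard complexes}

In this section $C$ is a stable Rickard complex for $A$ and $B$ with graph vertices. We may and do assume that $C$ has no nonzero contractible summand. We have $B^*(Q)=kC_H(Q)\br_Q(b^*)$, and the block idempotents of this algebra are the $f^*$ for which $(Q,f)$ is a $B$-Brauer pair. We also write $f^*$ for the images of this element in $\calE(Q)$ and $\calE[Q]$.

\begin{lemma}\label{lem:structural}
For $Q\neq1$, the maps $B^*(Q)\to\calE(Q)$ and $B^*(Q)\to\calE[Q]$ induced by $\sigma$ are homotopy equivalences of complexes of $kN_{H\times H}(\Delta(Q,\id,Q))$-modules. In particular, for $S\leq N_H(Q)$, an $S$-fixed cycle which is a boundary is the boundary of an $S$-fixed element.
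\end{lemma}

\begin{proof}
As a complex of $kH$-bimodules, $\calE$ is $C^*\otimes_AC$ with the two sides interchanged by the antipode. So $\calE$ is homotopy equivalent to the sum of $B^*$ and a complex of projective bimodules. Both functors are additive, kill projective bimodules, and send $B^*$ to $B^*(Q)$. Hence both complexes are homotopy equivalent to $B^*(Q)$. In each case $\HH_0$ is a free left $B^*(Q)$-module of rank one. The algebra homomorphism $B^*(Q)\to\HH_0$ is thus injective, and so bijective. This proves the first assertion. The second follows because the homology of the $S$-fixed subcomplex is $B^*(Q)^S$, which embeds in $B^*(Q)$.
\end{proof}

\begin{definition}
For $Q\neq1$, let $z_t\in\HH_0(\calE(Q))=B^*(Q)$ be the class of $\eps_t$. The $z_t$ are orthogonal central idempotents with sum $1$. So for each $B$-Brauer pair $(Q,f)$ there is a unique type $t=\tau(Q,f)$ with $z_tf^*=f^*$. Put $\tau(1,b)=[1,a]$, and
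\[
\calX=\big\{(\Delta_\phi,e\otimes f^*)\ \big|\ (Q,f)\text{ is a $B$-Brauer pair and }[\phi,e]=\tau(Q,f)\big\}.
\]
\end{definition}

By Proposition \ref{prop:idempotents}(a), $\tau$ commutes with $H$-conjugation. We show next that it commutes with restriction.

\begin{lemma}\label{lem:down}
If $(R,f')\leq(Q,f)$ are $B$-Brauer pairs, then $\tau(R,f')=\tau(Q,f)|_R$.
\end{lemma}

\begin{proof}
Put $t=\tau(Q,f)$ and $s=t|_R$. The case $R=1$ was noted before Proposition \ref{prop:idempotents}. By transitivity we may assume $1\neq R\trianglelefteq Q$. Taking Brauer quotients in Lemma \ref{lem:structural}, we see that $\HH_0(\calE(R)(Q/R))=B^*(Q)$, and that $\beta$ induces the identity on $\HH_0$. By the same lemma, $\eps_s$ and the image of $z_s$ differ by the boundary of a $Q$-fixed element. So the class of $\br_{Q/R}(\eps_s)$ is $\br_Q(z_s)$. Proposition \ref{prop:idempotents}(b) now gives $z_t\br_Q(z_s)=z_t$, whence $\br_Q(z_s)f^*=f^*$. Since also $\br_Q(f'^*)f^*=f^*$, we get $z_sf'^*\neq0$. Thus $s=\tau(R,f')$.
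\end{proof}

By construction, $\eps_tf^*$ vanishes in homology when $t\neq\tau(Q,f)$. In fact it vanishes outright. The next lemma plays the role of the results in \cite[\S 9]{BM}.

\begin{lemma}\label{lem:vanish}
Let $(Q,f)$ be a $B$-Brauer pair with $Q\neq1$. Then $\eps_tf^*=0$ in $\calE(Q)$ for all $t\neq\tau(Q,f)$.
\end{lemma}

\begin{proof}
For each $p$-subgroup $Q\neq1$, consider the idempotent
\[
u_Q=1-\sum_f\eps_{\tau(Q,f)}f^*\in\calE(Q),
\]
the sum being over the $B$-Brauer pairs $(Q,f)$. It is fixed by $N=N_H(Q)$ and is a boundary. So $u_Q=\partial y$ with $y\in\calE(Q)_1^N$, by Lemma \ref{lem:structural}. We prove that $u_Q=0$ by downward induction on $|Q|$.

Let $S$ be a $p$-subgroup with $Q<S\leq N$. Since $u_S=0$, the identity of $\calE(Q)(S/Q)$ is the sum of the elements $x_f=\beta(\eps_{\tau(S,f)}f^*)$ over the $B$-Brauer pairs $(S,f)$. Given such a pair, let $(Q,f')\leq(S,f)$ and put $w=\eps_{\tau(Q,f')}f'^*$. By Lemma \ref{lem:down} and Proposition \ref{prop:idempotents}(b), $w$ is fixed by $S$ and $\br_{S/Q}(w)x_f=x_f$. As $u_Qw=0$, it follows that $\br_{S/Q}(u_Q)x_f=0$. Summing over $f$ gives $\br_{S/Q}(u_Q)=0$.

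By Proposition \ref{prop:standard}(c), we may therefore write $u_Q=\tr_1^{N/Q}(x)$ with $x\in\calE(Q)_0$. Lift $yx$ to $\tilde x\in\calE_1^Q$ and set $\tilde y=\tr_Q^H(\tilde x)$. Proposition \ref{prop:standard}(a) gives $\br_Q(\tilde y)=yu_Q$, so
\[
\br_Q(\partial\tilde y)=\partial(yu_Q)=u_Q.
\]
Now $\partial\tilde y$ is a null-homotopic endomorphism of the complex of bimodules $C$. If it were not nilpotent, then by Fitting's lemma it would restrict to an automorphism of a nonzero summand of $C$, and this summand would be contractible. So $\partial\tilde y$ is nilpotent, and the idempotent $u_Q$ is zero.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\omega=(\Delta_\phi,e\otimes f^*)\in\calX$ with $Q\neq1$. There is a unique $V\in\calI(Q)$ such that $L=C(\omega,V)$ is not contractible. The terms of $L$ are projective $kG_\phi e$-modules, and $L^*\otimes_{kG_\phi e}L\simeq kC_H(Q)f$ as complexes of bimodules.
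\end{lemma}

\begin{proof}
By \eqref{eq:product} and Lemmas \ref{lem:structural} and \ref{lem:vanish}, the algebra homomorphism
\[
kC_H(Q)f^*\longrightarrow f^*\calE[Q]f^*=\prod_{V\in\calI(Q)}\End_{kG_\phi}(C(\omega,V))
\]
is a homotopy equivalence of complexes of bimodules. A block algebra is not a nontrivial product, so exactly one factor has nonzero homology. The identity of any other factor is a $C_H(Q)$-fixed boundary. It is therefore the boundary of a $C_H(Q)$-fixed element, which means that the corresponding complex $C(\omega,V)$ is contractible. The remaining factor is then homotopy equivalent to $kC_H(Q)f^*$. Projectivity is part of Proposition \ref{prop:formula}, and it identifies $\End_{kG_\phi}(L)$ with $L^*\otimes_{kG_\phi e}L$, up to the antipode.
\end{proof}

\begin{theorem}\label{thm:equality}
We have $\BP(C)=\BP(\Lambda(C))=\calX$. The subgroups occurring in this set, and the vertices of all indecomposable summands of the terms of $C$, are twisted diagonal.
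\end{theorem}

\begin{proof}
Let $\omega=(X,e\otimes f^*)\in\BP(C_n)$. Then $X$ lies in a vertex of a summand of $C_n$, so $X=\Delta_\phi$ for some $\phi\colon Q\to G$. If $Q=1$, then clearly $\omega\in\calX$. Otherwise, by Lemma \ref{lem:types}(d), the $k[G\times Q]$-module $C_nf$ has a summand of type $t=[\phi,e]$. The projection onto this summand has nonzero image in $\calE(Q)$, so $\eps_tf^*\neq0$. Hence $(Q,f)$ is a $B$-Brauer pair, and $t=\tau(Q,f)$ by Lemma \ref{lem:vanish}. Thus $\BP(C)\subseteq\calX$.

Let $\omega\in\calX$ with $Q\neq1$, and take $V$ and $L$ as in Lemma \ref{lem:local}. Then $\Lambda(L)^*\cdot\Lambda(L)=[kC_H(Q)f]$, so $\Lambda(L)\neq0$. By additivity, $M(\omega,V)\neq0$ for some indecomposable $M$ occurring in $\Lambda(C)$. As $V$ has vertex $Q$, we get $\omega\in\BP(\Lambda(C))$. In particular $\Lambda(C)\neq0$, so $(1,a\otimes b^*)\in\BP(\Lambda(C))$ too. We have shown
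\[
\calX\subseteq\BP(\Lambda(C))\subseteq\BP(C)\subseteq\calX.
\]

Finally, let $(\Delta_\phi,e\otimes f^*)\in\calX$ and $K=\ker\phi$. By Lemma \ref{lem:down}, the subgroup $1\times K$ occurs in $\calX=\BP(C)$. The terms of $C$ are projective over $1\times K$, so $K=1$. Every vertex of a summand of a term occurs in $\BP(C)$, so the last assertion follows.
\end{proof}

The vertices of $C$ therefore meet $1\times H$ trivially as well, and everything above holds with the roles of $G$ and $H$ exchanged. The definition of $\BP(C)$ is symmetric in the two groups.

\begin{corollary}\label{cor:structure}
Assertions (a)--(d) of Theorem \ref{thm:A} hold.
\end{corollary}

\begin{proof}
The subpairs of $(\Delta(P,\phi,Q),e\otimes f^*)$ are the pairs $(\Delta(\phi(R),\phi|_R,R),e'\otimes f'^*)$ with $(\phi(R),e')\leq(P,e)$ and $(R,f')\leq(Q,f)$; see \cite[\S 7]{BM}. So (a) follows from Lemma \ref{lem:down}.

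Fix a maximal $B$-Brauer pair $(E,f_E)$ and a pair $\omega_E=(\Delta(D,\phi,E),e_D\otimes f_E^*)\in\calX$. For $Q\leq E$, let $\omega_Q\in\calX$ be the subpair of $\omega_E$ lying over $Q$, with components $(\phi(Q),e_{\phi(Q)})$ and $(Q,f_Q)$. Every $B$-Brauer pair is conjugate to some $(Q,f_Q)$, and two elements of $\calX$ with the same $H$-component are conjugate under $G\times1$. Hence every element of $\calX$ is conjugate to some $\omega_Q$. The maximal elements are therefore the conjugates of $\omega_E$, and these are exactly the elements whose $H$-component is maximal. By symmetry they are also exactly the elements whose $G$-component is maximal. This proves (b) and (c).

For (d), suppose that ${}^h(Q,f_Q)=(R,f_R)$ with $Q,R\leq E$ and $h\in H$. Then ${}^{(1,h)}\omega_Q$ and $\omega_R$ have the same $H$-component, so ${}^{(g,h)}\omega_Q=\omega_R$ for some $g\in G$. This says that $\phi c_h\phi\inv=c_g$ on $\phi(Q)$ and that ${}^g(\phi(Q),e_{\phi(Q)})=(\phi(R),e_{\phi(R)})$. Thus $\phi$ carries the fusion system of $B$ into that of $A$. The reverse inclusion follows by symmetry.
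\end{proof}

\begin{corollary}\label{cor:local}
Theorem \ref{thm:B} holds.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:local} on both sides. The module $V$ is characterized by $C(\omega,V)\not\simeq0$, so it is the same for both, and $C(\omega,V)$ is a Rickard complex.

For the vertices, put $X=\Delta(P,\phi,Q)$ and $K=C_G(P)\times C_H(Q)$. By the Mackey formula, the restriction to $XK$ of a term of $C$ is a summand of a sum of modules $\Ind_{XK\cap Y}^{XK}U$ with $Y$ twisted diagonal. If $X\not\leq Y$, such a module is small over $X$. If $X\leq Y$, then $XK\cap Y=X(K\cap Y)$, and the multiplicity space of the module is $\Ind_{K\cap Y}^K(U[X,V])$. Since $K\cap Y$ is twisted diagonal, the claim follows.
\end{proof}

\begin{remark}\label{rem:compare}
Suppose that $C$ is splendid. Then $V=k$, and $C(\omega,k)$ is the complex $eC(\Delta(P,\phi,Q))f$ used in \cite{BM}. It is zero for $\omega\notin\calX$, and has nonzero Lefschetz invariant for $\omega\in\calX$. So $\calX$ is also the set of Brauer pairs of $C$ and of $\Lambda(C)$ in the sense of \cite{BM} and \cite{BP25}. Sums of blocks are allowed in \cite{BM}. This adds no generality, since a Rickard complex for sums of blocks is homotopy equivalent to a direct sum of Rickard complexes for blocks.
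\end{remark}

\section{Brauer pairs for derived equivalences}

In this section $C$ is a complex of $(A,B)$-bimodules with twisted diagonal vertices, and we assume only that $C\otimes_B-$ is an equivalence of bounded derived categories. The terms of $C$ are projective on each side and the algebras are symmetric, so $C^*\otimes_A-$ is both left and right adjoint to $C\otimes_B-$. The units and counits are given by chain maps of bimodules (see \cite[\S 2]{Ri96}), and they are quasi-isomorphisms. We thus have quasi-isomorphisms of complexes of $kH$-bimodules
\[
B^*\xrightarrow{\ \sigma\ }\calE\xrightarrow{\ \rho\ }B^*.
\]
After multiplying $\rho$ by a central unit, we may assume $\rho\sigma=\id$. The hypotheses are symmetric in $G$ and $H$.

The results of Section 3 still apply, but Lemma \ref{lem:structural} does not. For elementary abelian subgroups we replace it by localized cohomology, an idea which goes back to Quillen \cite{Qu71}. Let $Q\neq1$ be elementary abelian. Let $\zeta\in\HH^*(Q,k)$ be the product of the Bocksteins of all nonzero elements of $\HH^1(Q,\mathbb F_p)$. It has even degree, is not nilpotent, is invariant under $\Aut(Q)$, and restricts to zero on every proper subgroup. For a complex $U$ of $kQ$-modules, put
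\[
\calH(U)=\HH^*(Q,U)[\zeta\inv],
\]
using hypercohomology. This functor inverts quasi-isomorphisms and vanishes on complexes of small modules. Since $kH$ is the sum of $kC_H(Q)$ and a small module, we have $\calH(B^*)\cong B^*(Q)\otimes\calH(k)$ as algebras. Under this isomorphism the class of $x\in(B^*)^Q$ is $\br_Q(x)\otimes1$.

\begin{prop}\label{prop:elementary}
Let $(Q,f)$ be a $B$-Brauer pair with $Q\neq1$ elementary abelian. There is a unique type $t$ with $\rho(\eps_t)f^*\neq0$, and $\rho(\eps_t)f^*=f^*$. Moreover, if $Q$ acts on $eCf$ through $\Delta_\phi$, then $\calH(eCf)\neq0$ if and only if $[\phi,e]=t$.
\end{prop}

\begin{proof}
Filter $\calE$ by the subcomplexes $\calE_{\leq n}$. This filtration is finite and multiplicative. Taking cochains of $Q$ and inverting $\zeta$ gives a multiplicative spectral sequence with first page $\bigoplus_n\calH(\calE_n)$, converging to $\calH(\calE)$. The isomorphism $\calH(\sigma)$ factors through $\calH(\calE_{\leq0})$, and its inverse $\calH(\rho)$ kills the image of $\calH(\calE_{\leq-1})$. So the last page is concentrated in filtration $0$, and $\rho$ identifies it with the algebra $\calH(B^*)$.

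By Lemma \ref{lem:types}(a), the classes of the projections $\pi_s$ are orthogonal central idempotents of the first page, with sum $1$. As in Proposition \ref{prop:idempotents}(a), they are killed by every differential. Their images on the last page are $\rho(\eps_s)\otimes1$. Hence the $\rho(\eps_s)$ are orthogonal central idempotents of $B^*(Q)$ with sum $1$. This proves the first assertion.

Let $s=[\phi,e]$. The complex $eC$ is a differential graded $\calE$-module, so its spectral sequence is a module over the one above. By Lemma \ref{lem:types}(d), $\pi_s$ acts as the identity on its first page. Thus $\rho(\eps_s)f^*$ acts as the identity on the last page for $eCf$. If $s\neq t$, it follows that $\calH(eCf)=0$.

Suppose that this vanishing held for $s=t$ as well. Then $\calH(\Hom_{kG}(M,Cf))=0$ for all $M=T(\phi,1,k)$. The module $T(\phi,1,W)$ has a filtration, split over $kG$, with quotients $T(\phi,1,k)$. So the vanishing extends to $T(\phi,1,W)$ and its summands. It also holds for small $M$, and hence for every term $M$ of $C$. Therefore $\calH(f^*\calE)=0$. This is absurd, since $\calH(f^*\calE)\cong f^*B^*(Q)\otimes\calH(k)$.
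\end{proof}

Let $\calY$ be the set of Brauer pairs $(\Delta(P,\phi,Q),e\otimes f^*)$ with $Q\neq1$ elementary abelian and $\calH(eCf)\neq0$. It is stable under $G\times H$, its definition is symmetric in $G$ and $H$, and the components of its elements are Brauer pairs of $A$ and $B$. In Proposition \ref{prop:elementary} we have $\eps_t\neq0$, so the homomorphism in $t$ is injective by Lemma \ref{lem:types}(b). Applying the proposition on both sides, we obtain:
\begin{itemize}
\item[($*$)] Over each nontrivial elementary abelian $B$-Brauer pair lies exactly one $G$-orbit of $\calY$, and over each nontrivial elementary abelian $A$-Brauer pair lies exactly one $H$-orbit of $\calY$.
\end{itemize}

\begin{theorem}\label{thm:derived}
Theorem \ref{thm:C} holds.
\end{theorem}

\begin{proof}
Let $(E,f_E)$ be a maximal $B$-Brauer pair, with fusion system $\calB$. The map $\calE(E)\to B^*(E)$ induced by $\rho$ is surjective, so $\eps_t\neq0$ for some type $t=[\phi,e]$ for $E$. For every such type, $\phi$ is injective and $(\phi(E),e)$ is an $A$-Brauer pair. Thus $E$ embeds in a defect group of $A$. By symmetry the defect groups are isomorphic, and $(\phi(E),e)$ is maximal.

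(a) Suppose that $E$ is abelian. Let $Q=\{x\in E\mid x^p=1\}$ and $(Q,f)\leq(E,f_E)$, and let $s$ be the type given by Proposition \ref{prop:elementary}. As $E$ centralizes $Q$, it fixes $\eps_s$. From $\rho(\eps_s)f^*=f^*$ and $\br_E(f^*)\neq0$ we get $\br_E(\rho(\eps_s))\neq0$. Hence $\br_{E/Q}(\eps_s)\neq0$ in $\calE(Q)(E/Q)$. The identity of this algebra is $\sum_t\beta(\eps_t)$, where $t$ runs over the types for $E$. So by Proposition \ref{prop:idempotents}(b), there is a type $t=[\phi,e]$ with $\eps_t\neq0$ and $t|_Q=s$.

Put $D=\phi(E)$, and let $\calA$ be the fusion system of $A$ on $(D,e)$. Using ($*$), the argument for part (d) in Corollary \ref{cor:structure} shows that $\phi$ carries $\Aut_\calB(Q)$ onto $\Aut_\calA(\phi(Q))$. Since the defect groups are abelian, every morphism of $\calB$ extends to an element of the $p'$-group $I=\Aut_\calB(E)$, and likewise for $\calA$. Hence $I$ and $I'=\phi\inv\Aut_\calA(D)\phi$ have the same image in $\Aut(Q)$. The kernel $U$ of $\Aut(E)\to\Aut(Q)$ is a $p$-group, and both $I$ and $I'$ are complements to $U$ in $UI$. By the Schur--Zassenhaus theorem, $uIu\inv=I'$ for some $u\in U$. Then $\phi u$ is an isomorphism from $\calB$ to $\calA$.

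(b) We may regard $\calB$ as a subsystem of the fusion system $\calA$ of $A$, both on the group $E$. Let $V\neq1$ be elementary abelian. Call two embeddings $\iota,\iota'\colon V\to E$ \emph{$\calB$-equivalent} if $\iota'\iota\inv$ is a morphism of $\calB$. The classes correspond to the $H$-orbits of pairs $(\iota,f)$, where $\iota\colon V\to H$ is an embedding and $(\iota(V),f)$ is a $B$-Brauer pair. The same holds for $\calA$, so by ($*$) there are as many $\calA$-classes as $\calB$-classes. Each $\calA$-class is a union of $\calB$-classes, so the classes coincide. Thus $\calA$ and $\calB$ have the same morphisms between elementary abelian subgroups. Benson, Grodal and Henke \cite[Theorem B]{BGH14} proved that, for odd $p$, two saturated fusion systems $\calB\subseteq\calA$ on the same group with this property are equal.
\end{proof}

\section{Examples}

The first example shows that the terms of a complex as in Theorem \ref{thm:A} need not have endopermutation sources.

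\begin{example}\label{ex:wild}
Let $p=2$, let $P$ be elementary abelian of order $8$, and let
\[
\mathcal S\colon\quad 0\to\Omega^2k\to M\to k\to0
\]
be the almost split sequence, so that $M\cong\Omega(\rad kP/\soc kP)$. The algebra $kP$ is an exterior algebra. An endomorphism of $\rad kP/\soc kP$ therefore induces on the top a map $\theta$ with $v\wedge\theta(v)=0$ for all $v$, and such a map is scalar. Thus $M$ is indecomposable, of dimension $18$. The sequence $\mathcal S$ splits over each maximal subgroup $R$, so the restriction of $M$ to $R$ has both $k$ and $\Omega^2_Rk$ as summands. It follows that $M$ has vertex $P$. As $\Omega^2_Rk$ is not a permutation module, $M$ is not an endopermutation module.

Let $W=(\Omega^2k\to M)$, in degrees $1$ and $0$. We claim that $W\otimes W^*\simeq k$. By Auslander and Carlson \cite{AC86}, for indecomposable $N$ the sequence $\mathcal S\otimes N$ splits if $p$ divides $\dim N$, and otherwise is the sum of a split sequence and the almost split sequence ending in $N$. Hence $W\otimes M^*\simeq M^*$ and $W\otimes\Omega^{-2}k\simeq(k\to M^*)$, the latter complex coming from the dual sequence $\mathcal S^*$. So $W\otimes W^*$ is homotopy equivalent to the cone, shifted down by one degree, of a chain map $M^*\to(k\to M^*)$. This map is an endomorphism of $M^*$ which induces an automorphism of the quotient $\Omega^{-2}k$. It is not nilpotent, so it is invertible, and the claim follows.

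Consequently $C=\Ind_{\Delta(P,\id,P)}^{P\times P}W$ is a Rickard complex for $kP$. Its two terms are indecomposable with diagonal vertex, and their sources are $\Omega^2k$ and $M$. In Theorem \ref{thm:B}, the module $V$ is $\Omega^2k$ at $P$ and is $k$ at the proper subgroups.
\end{example}

Without a hypothesis on vertices, the isomorphism of fusion systems fails for $p=2$ by \cite{GMR22}. The equality of Brauer pairs fails for every prime.

\begin{example}\label{ex:vertices}
Let $P=\langle g,h\rangle$ be elementary abelian of order $p^2$, and put $A=kP$ and $\Delta=\Delta(P,\id,P)$. The truncated periodic resolution $k[P/\langle g\rangle]\to k[P/\langle g\rangle]\to k$ is invertible in the homotopy category, so inducing it from $\Delta$ gives a splendid Rickard complex for $A$. Twist this complex on both sides by the automorphism of $A$ with $g\mapsto u=g+h-1$ and $h\mapsto h$. The result is a Rickard complex
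\[
C=(N\to N\to A),\qquad N=A\otimes_{k[u]}A.
\]
Its terms are indecomposable, it has no contractible summand, and $\Lambda(C)=[A]$.

Put $x=(g,g)-1$ and $y=(h,h)-1$, and let $g_2$ and $h_2$ denote right multiplication by $g$ and $h$. Then $N=k[P\times P]/(g_2x+h_2y)$. Suppose that $N$ is projective relative to $\Delta$. By Green's indecomposability theorem, $N$ is then induced from a $k\Delta$-module, which must be $N\otimes_Ak=k\Delta/(x+y)$. So $x+y$ annihilates $N$. But $N\cong k[y]/(y^p)\otimes kP$, and $x+y$ acts on it as $(1-h_2g_2\inv)y\neq0$. Hence the vertex of $N$ is not contained in $\Delta$, and $\BP(C)\neq\BP(\Lambda(C))$.
\end{example}

\begin{example}\label{ex:derived}
Let $P$ be cyclic of odd order $p$, and let $\theta\neq\id$ be an automorphism of $P$. Induce the exact sequence $0\to k\to kP\to kP\to k\to0$ from $\Delta(P,\theta,P)$ to $P\times P$, obtaining an acyclic complex $Z$ without contractible summands. Then $C=kP\oplus Z$ induces a derived equivalence, its terms are permutation bimodules with twisted diagonal vertices, and $\Lambda(C)=[kP]$. However, $\BP(C)$ has two nonconjugate maximal elements, with subgroups $\Delta(P,\id,P)$ and $\Delta(P,\theta,P)$. So Theorem \ref{thm:A} does not hold under the hypotheses of Theorem \ref{thm:C}.
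\end{example}

\end{document}
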